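\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{\bfseries A Short Proof of the Linear Bound for\\
Nikiforov's Spectral Even-Cycle Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S^+_{n,k}$ be the graph $K_k\vee\overline K_{n-k}$ with one extra edge, and let $\rho_\alpha(G)$ be the largest eigenvalue of $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$. Kuang, Liu, Sun, Wang and Zeng recently proved that $S^+_{n,k}$ is the unique $n$-vertex $C_{2k+2}$-free graph maximizing $\rho_\alpha$ when $0\le\alpha\le1-\eps$, $k\ge k_\eps$ and $n\ge C_\eps k$.

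We give a short proof of their theorem. It bounds the number of missing edges by a single unweighted count, and it needs neither weighted path inequalities nor switching. The argument also removes the dependence on $\eps$: the conclusion holds for all $0\le\alpha<1$, all $k\ge2$ and all $n\ge Ck$, where $C$ is an absolute constant.
\end{abstract}

\section{Introduction}

Tur\'an-type problems ask how many edges a graph of given order can have when a fixed subgraph is forbidden. In their spectral versions, the quantity to be maximized is the adjacency spectral radius $\lambda(G)$. A common setting for the adjacency matrix $A(G)$ and the signless Laplacian is provided by Nikiforov's matrices~\cite{Nik17}
\[
A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G),\qquad 0\le\alpha\le1,
\]
where $D(G)$ is the diagonal matrix of degrees. We write $\rho_\alpha(G)$ for the largest eigenvalue of $A_\alpha(G)$, so that $\rho_0(G)=\lambda(G)$.

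This paper concerns a forbidden even cycle. Put $S_{n,k}=K_k\vee\overline K_{n-k}$, and let $S^+_{n,k}$ be $S_{n,k}$ with one extra edge. If the $k$ clique vertices are deleted from a cycle of $S^+_{n,k}$, at most $k$ paths remain, and together they contain at most one edge. Hence $S^+_{n,k}$ is $C_{2k+2}$-free. Nikiforov~\cite{Nik10} conjectured that, for $k\ge2$ and large $n$, every other $C_{2k+2}$-free graph of order $n$ has smaller adjacency spectral radius. Zhai and Lin~\cite{ZL} settled the case $k=2$, and Cioab\u{a}, Desai and Tait~\cite{CDT} proved the conjecture for every $k$, in a range of the form $n\ge k^{O(k)}$. Nikiforov and Yuan~\cite{NY} proved the signless Laplacian analogue for $n\ge400k^2$, and Li and Yu~\cite{LY} studied the $A_\alpha$ problem. The dependence of $n$ on $k$ is the subject of the following question.

\begin{problem}[Li--Ning~\cite{LN}]\label{prob}
What is the least exponent $\gamma$ such that $n=\Omega(k^\gamma)$ and $\lambda(G)>\lambda(S^+_{n,k})$ force a copy of $C_{2k+2}$ in an $n$-vertex graph $G$?
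\end{problem}

Kuang, Liu, Sun, Wang and Zeng showed that a linear bound suffices.

\begin{theorem}[Kuang--Liu--Sun--Wang--Zeng~\cite{KLSWZ}]\label{thm:old}
Given $\eps>0$, one can choose $C_\eps$ and $k_\eps$ so that, whenever $0\le\alpha\le1-\eps$, $k\ge k_\eps$ and $n\ge C_\eps k$, the graph $S^+_{n,k}$ is the unique maximizer of $\rho_\alpha$ among $C_{2k+2}$-free graphs of order $n$.
\end{theorem}

Their proof rests on a weighted rooted Erd\H{o}s--Gallai inequality, which they derive from the Voss--Zuluaga theorem on long even cycles. It determines the extremal graph in several stages, treats small and large $\alpha$ separately, distinguishes whether $n$ exceeds a multiple of $k^3$, and applies Rayleigh switching three times. Our purpose is to give a short proof that avoids these steps. It yields the following stronger statement.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0\le\alpha<1$, $k\ge2$ and $n\ge Ck$, and let $G$ be a $C_{2k+2}$-free graph of order $n$.
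\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rho_\alpha(G)\ge\rho_\alpha(S_{n,k})$, then $G$ has a set $L$ of $k$ vertices such that all edges between $L$ and $V(G)\setminus L$ are present and $G-L$ has at most one edge.
\item We have $\rho_\alpha(G)\le\rho_\alpha(S^+_{n,k})$, and equality holds exactly when $G\cong S^+_{n,k}$.
\end{enumerate}
\end{theorem}

Let $N_\eps(k)$ be the least $N$ such that (ii) holds for all $n\ge N$ and all $0\le\alpha\le1-\eps$. As observed in~\cite{KLSWZ}, the graph $K_{2k+1}$ violates (ii), since it is $C_{2k+2}$-free and properly contains $S^+_{2k+1,k}$. Thus $2k+2\le N_\eps(k)\le\lceil Ck\rceil$, and $N_\eps(k)=\Theta(k)$ uniformly in $\eps$. The value $\alpha=1$ must be excluded, because $\rho_1$ is the maximum degree. We make no attempt to optimize $C$.

The proof runs as follows. Let $L$ consist of the vertices of degree at least $3n/5$, and let $R$ be its complement. It is immediate that $|L|\le k$, so the number of missing edges
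\[
m=k|R|-e(L,R)
\]
is a nonnegative integer. We show that the Perron entries on $R$ are at most $2/3$ of the largest entry. Summing the Perron equations over one neighborhood then bounds $m$ by an edge count inside $R$. This count is at most $2m/3$ plus a small multiple of $m+1$, and so $m=0$.

Several ingredients come from earlier work. Applying the Perron equation twice to show that a large entry forces a large degree, with the even circuit theorem limiting the number of large entries, is the method of~\cite{CDT}, which builds on Tait and Tobin~\cite{TT}. Paths with both ends in a prescribed set were used for even cycles by Nikiforov~\cite{Nik09}, and Lemma~\ref{lem:path} is a weak form of the rooted inequality of~\cite{KLSWZ}. From~\cite{KLSWZ} we also take the deficit $r=k-|L|$, the forbidden configurations of Lemma~\ref{lem:hubs}, and the idea of summing the Perron equations after splitting $R$ according to whether a vertex has two neighbors in $L$. All of these are proved here in the form we need. The only result quoted from extremal graph theory is the classical even circuit theorem, which is also used in~\cite{CDT,KLSWZ}.

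The simplification has two sources. First, $L$ is defined by degrees rather than by Perron entries. The edges inside $R$ then contribute negligibly to the term $\alpha D(G)$, for all $\alpha$ at once. Second, all error terms in the final count are measured against $m+1$ rather than against $n$. A greedy path lemma is therefore accurate enough, and the count gives the exact structure directly.

Section~\ref{sec:pre} contains the preliminary lemmas, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:app} records two consequences.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and the order of a path is its number of vertices. For a vertex $u$ and vertex sets $X,Y$, not necessarily disjoint, put
\[
d_X(u)=|N(u)\cap X|,\qquad I(X,Y)=\sum_{u\in X}d_Y(u).
\]
Thus $I(X,Y)=I(Y,X)$ counts the adjacent ordered pairs in $X\times Y$, and $I(X,X)=2e(G[X])$. For a vector $x$ indexed by the vertices, let $x(X)=\sum_{u\in X}x_u$. We always assume $0\le\alpha<1$ and write $\beta=1-\alpha>0$.

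\subsection{\texorpdfstring{$A_\alpha$}{A-alpha}-estimates for the comparison graph}

By the Perron--Frobenius theorem, $A_\alpha(G)$ has a nonnegative eigenvector for $\rho_\alpha(G)$. If $G$ is connected, this vector is positive and unique up to scaling, and every proper spanning subgraph of $G$ has strictly smaller $\rho_\alpha$. We call the last fact \emph{strict monotonicity}.

\begin{lemma}\label{lem:comp}
Let $n\ge2k$ and $\rho=\rho_\alpha(S_{n,k})$. Then $\sqrt{k(n-k)}\le\rho\le n$, and there is $\sigma\in(0,1]$ with
\begin{equation}\label{eq:S}
\rho-\alpha(n-1)=\beta\bigl(k-1+(n-k)\sigma\bigr),
\qquad
(\rho-\alpha k)\sigma=\beta k.
\end{equation}
\end{lemma}

\begin{proof}
The row sums of $A_\alpha$ are the degrees, so $\rho\le n$. Since $A_\alpha-A=\alpha(D-A)$ is positive semidefinite, $\rho\ge\lambda(S_{n,k})\ge\lambda(K_{k,n-k})=\sqrt{k(n-k)}$. By symmetry, the Perron vector of $S_{n,k}$ can be scaled to equal $1$ on the clique and some $\sigma>0$ elsewhere. Its eigenvalue equations are~\eqref{eq:S}. The second equation and $\rho\ge k$ give $\sigma\le1$.
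\end{proof}

We compare $\rho$ with average degrees by means of the even circuit theorem of Bondy and Simonovits~\cite{BS}, in the following explicit form.

\begin{lemma}[Verstra\"ete~\cite{Ver}]\label{lem:even}
For $k\ge1$, a $C_{2k+2}$-free graph of order $p$ has at most $8kp^{1+1/(k+1)}$ edges.
\end{lemma}

\subsection{A greedy rooted path lemma}

The next inequality is proved in~\cite{KLSWZ} with $s|X|$ in place of $5s|X|$. The size of this constant does not matter for us, and the weaker form has an elementary proof.

\begin{lemma}\label{lem:path}
Let $s\ge1$, and let $U$ be a set of vertices in a graph $H$. If no path of order $2s+1$ in $H$ has both ends in $U$, then every $X\subseteq V(H)$ satisfies
\[
I(U,X)\le(s-1)|U|+5s|X|.
\]
\end{lemma}

\begin{proof}
We first show that disjoint sets $P\subseteq U$ and $B\subseteq V(H)$ satisfy
\begin{equation}\label{eq:bip}
I(P,B)\le(s-1)|P|+s|B|.
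\end{equation}
Take a counterexample with $|P|+|B|$ minimum. Both sets are nonempty, each vertex of $P$ has at least $s$ neighbors in $B$, and each vertex of $B$ has at least $s+1$ neighbors in $P$. So we can greedily build a path $p_0b_1p_1\cdots b_sp_s$ with $p_i\in P$ and $b_i\in B$, contrary to the hypothesis.

Now let $Y$ be a uniformly random subset of $X$. By~\eqref{eq:bip}, $I(U\cap Y,X\setminus Y)\le s|X|$. The left side has expectation $I(U\cap X,X)/4$, so $I(U\cap X,X)\le4s|X|$. Adding~\eqref{eq:bip} for the pair $(U\setminus X,X)$ proves the lemma.
\end{proof}

\subsection{Cycles through vertices of large degree}

\begin{lemma}\label{lem:hubs}
Let $k\ge2$, let $G$ be $C_{2k+2}$-free, and suppose that any two vertices of $L\subseteq V(G)$ have at least $2k+2$ common neighbors. Put $R=V(G)\setminus L$, $r=k-|L|$ and $Q=\{u\in R:d_L(u)=k\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
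\item We have $r\ge0$.
\item In $G[R]$ there is no path of order $2r+3$ each of whose ends has at least two neighbors in $L$.
\item Each vertex of $R$ has at most one neighbor in $Q$, and $G[Q]$ has at most one edge.
\end{enumerate}
\end{lemma}

\begin{proof}
While building a cycle of order $2k+2$, we can always \emph{link} two vertices of $L$ by a common neighbor that has not yet been used.

(i) If $|L|>k$, linking $k+1$ vertices of $L$ cyclically gives a $C_{2k+2}$.

(ii) Given such a path, write $L=\{\ell_1,\dots,\ell_{k-r}\}$ so that one end is adjacent to $\ell_1$ and the other to $\ell_{k-r}$. Link $\ell_i$ to $\ell_{i+1}$ for $1\le i<k-r$. The resulting cycle has order $(2r+3)+2(k-r)-1=2k+2$.

(iii) We may assume $Q\ne\emptyset$, so $r=0$ and $L=\{\ell_1,\dots,\ell_k\}$. The first assertion follows from (ii). Hence two distinct edges $ab,cd$ of $G[Q]$ would be disjoint. In the cyclic sequence $a,b,\ell_1,c,d,\ell_2,\dots,\ell_k$, link $\ell_i$ to $\ell_{i+1}$ for $2\le i<k$. This gives a cycle of order $4+k+(k-2)=2k+2$.
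\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with part (i). Put $\delta=10^{-4}$ and $C=10^{60}$, and let $V=V(G)$. Throughout, $\rho=\rho_\alpha(S_{n,k})$ and $\sigma$ are as in Lemma~\ref{lem:comp}, and we assume $\rho_\alpha(G)\ge\rho$.

Write $a=n/k\ge C$. Since $k^{1/(k+1)}\le2$, $k\ge2$ and $\rho\ge k\sqrt a/2$, we have
\[
16kn^{1/(k+1)}\le32ka^{1/3}\le64a^{-1/6}\rho\le\delta^2\rho .
\]
Together with Lemma~\ref{lem:even}, this gives
\begin{equation}\label{eq:sparse}
k\le\delta^2\rho\le\delta^2n,
\qquad
I(X,X)\le\delta^2\rho|X|\quad\text{for all }X\subseteq V.
\end{equation}
Define
\[
L=\{u\in V:d(u)\ge3n/5\},\qquad R=V\setminus L,\qquad T=\{u\in R:d_R(u)>\delta\rho\}.
\]
Any two vertices of $L$ have at least $n/5\ge2k+2$ common neighbors. So Lemma~\ref{lem:hubs} applies, and $r:=k-|L|\ge0$.

Let $x$ be a nonnegative eigenvector for $\rho_\alpha(G)$ with largest entry $1$, and let $t=\max_{u\in R}x_u$. Since $\rho_\alpha(G)\ge\rho$,
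\begin{equation}\label{eq:perron}
\bigl(\rho-\alpha d(u)\bigr)x_u\le\beta\,x(N(u))\qquad\text{for all }u\in V.
\end{equation}
Vertices of $R$ have degree at most $\frac23(n-1)$, and $\rho\ge\alpha(n-1)$ by~\eqref{eq:S}. Hence
\begin{equation}\label{eq:gap}
\rho-\alpha d(u)\ge\rho/3\ge\alpha n/4\qquad\text{for all }u\in R.
\end{equation}

The first claim replaces the eigenvalue equations by an edge count in which $\alpha$ does not appear.

\begin{claim}\label{cl:count}
Every $U\subseteq R$ satisfies
\[
\frac k\sigma\,x(U)\le I(U,L)+t\,I(U,T)+3\delta\,I(U,R).
\]
\end{claim}

\begin{proof}
As all entries of $x$ are at most $1$, \eqref{eq:perron} gives $x_v\le d(v)/\rho$ for every $v\in V$. By~\eqref{eq:sparse}, it follows that $x(V)\le\delta^2n$, and that $x_v\le(k+\delta\rho)/\rho\le2\delta$ for $v\in R\setminus T$.

Let $u\in R$. By~\eqref{eq:perron} and~\eqref{eq:gap}, $\alpha x_u\le4\beta x(V)/n\le\delta\beta$. Using~\eqref{eq:S}, then $d(u)\le k+d_R(u)$ and~\eqref{eq:perron}, we get
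\begin{align*}
\frac{\beta k}{\sigma}x_u=(\rho-\alpha k)x_u
&\le\alpha x_u\,d_R(u)+\beta\,x(N(u))\\
&\le\delta\beta\,d_R(u)+\beta\bigl(d_L(u)+t\,d_T(u)+2\delta\,d_R(u)\bigr).
\end{align*}
Divide by $\beta$ and sum over $u\in U$.
\end{proof}

\begin{claim}\label{cl:t}
$t\le2/3$.
\end{claim}

\begin{proof}
Let $w\in R$ and $W=N(w)\cap R$, so $|W|\le3n/5$. No path of order $2k+1$ in $G-w$ has both ends in $W$, since $w$ would complete it to a $C_{2k+2}$. Applying Lemma~\ref{lem:path} in $G-w$ and allowing for the $|W|$ edges to $w$, we get $I(W,X)\le k|W|+5k|X|$ for every $X\subseteq V$.

By~\eqref{eq:sparse}, $|T|\le I(R,R)/(\delta\rho)\le\delta n$, and so $|L\cup T|\le2\delta n$. Claim~\ref{cl:count} and $t\le1$ now give
\[
\frac k\sigma\,x(W)\le I(W,L\cup T)+3\delta\,I(W,R)\le\Bigl(\frac35+10\delta+18\delta\Bigr)kn .
\]
The factor $\rho-\alpha d(w)$ is at least $\rho/3$ by~\eqref{eq:gap}, and at least $\beta(n-k)\sigma$ by~\eqref{eq:S}. Hence~\eqref{eq:perron} and~\eqref{eq:sparse} yield
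\[
x_w\le\frac{\beta k+\beta x(W)}{\rho-\alpha d(w)}
\le\frac{3k}{\rho}+\Bigl(\frac35+28\delta\Bigr)\frac{n}{n-k}<\frac23 .\qedhere
\]
\end{proof}

Fix a vertex $z$ with $x_z=1$. By Claim~\ref{cl:t}, $z\in L$, and in particular $r+1\le k$. From now on let
\[
U=N(z)\cap R,\qquad m=k|R|-I(R,L)=\sum_{u\in R}\bigl(k-d_L(u)\bigr).
\]
Each term of the last sum is a nonnegative integer. Our goal is to show that $m=0$.

\begin{claim}\label{cl:m}
$m\le\frac23 I(U,T)+3\delta\,I(U,R)$.
\end{claim}

\begin{proof}
By~\eqref{eq:S}, and by~\eqref{eq:perron} at $z$ with $d(z)\le n-1$,
\[
k-1+(n-k)\sigma\le x(N(z))\le|L|-1+x(U).
\]
Thus $x(U)\ge r+(n-k)\sigma\ge\sigma|R|$, because $\sigma\le1$ and $|R|=n-k+r$. Substitute this into Claim~\ref{cl:count}, and use $I(U,L)\le I(R,L)$ and $t\le2/3$.
\end{proof}

The eigenvector is no longer needed. It remains to bound the two edge counts in terms of $m$.

\begin{claim}\label{cl:edges}
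With $M=3m+2$, we have $I(U,R)\le18M$ and $I(U,T)\le m+130\delta M$.
\end{claim}

\begin{proof}
Partition the \emph{non-isolated} vertices of $G[R]$ into the set $F$ of those with at least two neighbors in $L$ and the set $Z$ of the others. A vertex of $F$ contributes at least $r$ to $m$, and a vertex of $Z$ at least $k-1$. So
\begin{equation}\label{eq:def}
r|F|+(k-1)|Z|\le m.
\end{equation}
Let $Q=\{u\in R:d_L(u)=k\}$, so that $|R\setminus Q|\le m$. By Lemma~\ref{lem:hubs}(iii), at most $m$ vertices of $Q$ have a neighbor in $R\setminus Q$, and at most two have a neighbor in $Q$. Hence $|F|+|Z|\le2m+2$. Adding~\eqref{eq:def} gives
\begin{equation}\label{eq:M}
(r+1)|F|+k|Z|\le M.
\end{equation}

In $G[R]$, no path of order $2r+3$ has both ends in $F$, by Lemma~\ref{lem:hubs}(ii). Also, no path of order $2k+1$ in $G[R]$ has both ends in $U$, since $z$ would complete it to a $C_{2k+2}$. By Lemma~\ref{lem:path}, every $X\subseteq R$ therefore satisfies
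\begin{equation}\label{eq:two}
I(F,X)\le r|F|+5(r+1)|X|,
\qquad
I(U\cap Z,X)\le(k-1)|Z|+5k|X|.
\end{equation}
In particular, \eqref{eq:M} and $r+1\le k$ give $I(F,R)=I(F,F\cup Z)\le6M$ and $I(U\cap Z,Z)\le6M$. Every edge of $G[R]$ meets $F$ or lies inside $Z$, so
\[
I(U,R)\le2I(F,R)+I(U\cap Z,Z)\le18M.
\]
For the same reason, and by~\eqref{eq:sparse} applied to $Z$,
\[
\delta\rho|T|\le I(R,R)\le2I(F,R)+I(Z,Z)\le12M+\delta^2\rho|Z|.
\]
Multiplying by $k/(\delta\rho)$, which is at most $\delta$, gives $k|T|\le12\delta M+\delta k|Z|\le13\delta M$. Finally, \eqref{eq:two} with $X=T$, together with~\eqref{eq:def}, yields
\[
I(U,T)\le I(F,T)+I(U\cap Z,T)\le m+10k|T|\le m+130\delta M.\qedhere
\]
\end{proof}

Claims~\ref{cl:m} and~\ref{cl:edges} give
\[
m\le\tfrac23(m+130\delta M)+54\delta M\le\tfrac23m+150\delta M .
\]
Hence $m\le450\delta M\le(3m+2)/20$, which forces $m=0$. Thus $|L|=k$, and every vertex of $R$ is adjacent to all of $L$. By Lemma~\ref{lem:hubs}(iii), $G[R]$ has at most one edge. This proves (i).

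For (ii), suppose that $\rho_\alpha(G)\ge\rho_\alpha(S^+_{n,k})$. Then $\rho_\alpha(G)\ge\rho_\alpha(S_{n,k})$, so by (i), $G$ is isomorphic to a spanning subgraph of $S^+_{n,k}$. Strict monotonicity gives $G\cong S^+_{n,k}$. \qed

\section{Applications}\label{sec:app}

\subsection{Consecutive even cycles}

The following consequence is derived in~\cite{KLSWZ} for $\alpha\le1-\eps$ and cycle lengths at least $2k_\eps+2$. Since Theorem~\ref{thm:main} covers every $k\ge2$, the same deduction now reaches length $6$.

\begin{corollary}
Let $0\le\alpha<1$, $k\ge2$ and $n\ge Ck$. Every graph $G$ of order $n$ with $\rho_\alpha(G)>\rho_\alpha(S^+_{n,k})$ contains $C_6,C_8,\dots,C_{2k+2}$.
\end{corollary}

\begin{proof}
For $2\le j\le k$, we have $n\ge Cj$ and $S^+_{n,j}\subseteq S^+_{n,k}$. So $\rho_\alpha(G)>\rho_\alpha(S^+_{n,j})$, and $G$ contains $C_{2j+2}$ by Theorem~\ref{thm:main}(ii).
\end{proof}

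\subsection{Two consecutive forbidden cycles}

Nikiforov's conjecture has another part, in which both $C_{2k+1}$ and $C_{2k+2}$ are forbidden. It was proved in~\cite{CDT} for the adjacency matrix and large $n$. It too holds in a linear range.

\begin{corollary}
Let $0\le\alpha<1$, $k\ge2$ and $n\ge Ck$. Then $S_{n,k}$ is the unique maximizer of $\rho_\alpha$ among $\{C_{2k+1},C_{2k+2}\}$-free graphs of order $n$.
\end{corollary}

\begin{proof}
The graph $S_{n,k}$ has no cycle longer than $2k$. Let $G$ be a $\{C_{2k+1},C_{2k+2}\}$-free graph of order $n$ with $\rho_\alpha(G)\ge\rho_\alpha(S_{n,k})$, and take $L$ from Theorem~\ref{thm:main}(i). An edge of $G-L$ would lie on a $C_{2k+1}$ through all of $L$. So $G\subseteq S_{n,k}$, and strict monotonicity gives $G\cong S_{n,k}$.
\end{proof}

\end{document}
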